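\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title{Mixed identities in linear groups --- words of unbounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated, mixed identity free subgroup of $\GL_d$ over an arbitrary field. We show that, for some constant $C$:
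\begin{enumerate}
\item For each $n$, a single element $\gamma$ of length at most $Cn$ violates all nontrivial mixed words whose coefficients have length at most $n$, however long the words are. In fact $\|w(\gamma)\|\geq\|w\|$ for all these words.
\item If $\Gamma$ is discrete and Zariski dense in a projective linear group over a local field, then for each finite $F\subseteq\Gamma$ a single element of length at most $C\log(2+|F|)$ violates all nontrivial mixed words with coefficients in $F$.
\end{enumerate}
The main step is to find one flag variety in which every nontrivial element of $\Gamma$ moves some flag to an opposite flag.
\end{abstract}

\section{Introduction}

\subsection{Mixed identities}

Let $\Gamma$ be a group and let $\langle x\rangle$ be infinite cyclic. Elements of $\Gamma*\langle x\rangle$ are called {\it mixed words}. Each has a unique reduced form
\begin{equation}\label{eq:word}
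w=g_0x^{n_1}g_1\cdots x^{n_k}g_k,\qquad k\geq0,\quad n_i\neq0,\quad g_1,\dots,g_{k-1}\neq1,
\end{equation}
and the nontrivial $g_i$ are its {\it coefficients}. An element $\gamma\in\Gamma$ {\it violates} $w$ if $w(\gamma)\neq1$. The group is {\it mixed identity free} (MIF) if each $w\neq1$ is violated by some element.

Following Vigdorovich \cite{Vig}, we say that $\gamma$ is {\it free from} a set $F\subseteq\Gamma$ if it violates every $w\neq1$ with coefficients in $F$. In a MIF group, any finite family of nontrivial words is violated by one element. Freeness from a finite set asks for more, because it involves infinitely many words. For example, if $A$ is a finite subgroup, then $\gamma$ is free from $A$ exactly when $\langle A,\gamma\rangle$ is naturally isomorphic to $A*\mathbb Z$.

\subsection{Effective estimates}

Fix a finite symmetric generating set $X$ of $\Gamma$, with word length $\|\cdot\|_X$. The length of the word \eqref{eq:word} is $\|w\|=\sum\|g_i\|_X+\sum|n_i|$. Avni and Gelander \cite[Theorem 1.1]{AG} proved two estimates for MIF subgroups of $\GL_d(\mathbb C)$:
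\begin{itemize}
\item[(i)] each $w\neq1$ is violated by an element of length $O(\log(2+\|w\|))$;
\item[(ii)] the words $w\neq1$ with $\|w\|\leq n$ are all violated by one element of length $O(n)$.
\end{itemize}
Earlier cases are in \cite{BST}, and the same estimates for acylindrically hyperbolic groups with trivial finite radical are in \cite{BS}. Becker and Breuillard \cite{BB} then proved that escaping a subvariety of a semisimple group takes time logarithmic in its degree, uniformly in the field and in the generating set. For general finitely generated MIF groups there is no bound at all \cite{Lodha}.

The bounds of \cite{AG,BB} grow with the degree of the equation $w=1$, so they do not give an element free from a ball. Vigdorovich \cite[Theorem 1.2]{Vig} found such elements, of linear length, in cocompact lattices of $\PSL_d$ over a local field. His proof uses exponential mixing on the quotient by the lattice. We prove that they exist in every finitely generated linear MIF group.

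\begin{theorem}\label{thm:main}
Let $K$ be a field and let $\Gamma\leq\GL_d(K)$ be a MIF group with a finite symmetric generating set $X$. There is $C=C(X)$ with the following property. For every $n\geq1$ there is $\gamma\in\Gamma$ such that $\|\gamma\|_X\leq Cn$ and
\[
\|w(\gamma)\|_X\geq\|w\|
\]
for every mixed word $w$ whose coefficients have length at most $n$. In particular, $\gamma$ is free from the ball of radius $n$.
\end{theorem}

This strengthens (ii) in three ways. The number of syllables and the exponents are unrestricted, the inequation $w(\gamma)\neq1$ becomes a lower bound on length, and the field is arbitrary. For a smaller class of groups, which includes $\SL_3(\mathbb Z)$ and its finitely generated Zariski dense subgroups, we strengthen (i) and (ii) together: even the lengths of the coefficients do not matter.

\begin{theorem}\label{thm:discrete}
Let $K$ be a local field, let $d\geq2$, and let $\Gamma\leq\PGL_d(K)$ be a discrete Zariski dense subgroup with a finite symmetric generating set $X$. There is $C=C(X)$ such that, for every finite $F\subseteq\Gamma$, some $\gamma\in\Gamma$ with $\|\gamma\|_X\leq C\log(2+|F|)$ is free from $F$.
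\end{theorem}

For these groups, therefore, the length of $w$ in (i) can be replaced by the number of its distinct coefficients. Both theorems are sharp up to the constant: an element free from the ball of radius $n$ lies outside that ball, as the words $xg^{-1}$ show. Unlike the constants in \cite{BB}, ours depend on $X$.

Even the qualitative content of Theorem \ref{thm:main} appears to be new:

\begin{cor}\label{cor:free}
A finitely generated linear group $\Gamma$ is MIF if and only if for every finite $F\subseteq\Gamma$ some element of $\Gamma$ is free from $F$. In that case, for any finite subgroups $A_1,\dots,A_m\leq\Gamma$ there is $\gamma\in\Gamma$ with $\langle A_i,\gamma\rangle\cong A_i*\mathbb Z$ for all $i$.
\end{cor}

Janssens, Temmerman and Thilmany \cite{JTT} obtain the last conclusion from proximality and transversality hypotheses, which they verify for inner real forms of $\PGL_d$. Le Bars, Leibtag and Vigdorovich \cite[Proposition 6.1]{LLV} deduce freeness from finite sets, and hence MIF, from a dynamical hypothesis of a similar kind. Our task is the converse one, to derive transversality from MIF.

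\subsection{Simultaneous opposition}

To play ping-pong across a subword $x^{-1}gx$, one needs $g$ to move some flag to an opposite flag. Every nontrivial automorphism of a thick spherical building does this for some type of flag, by results of Leeb and of Abramenko and Brown. Parkinson and Van Maldeghem \cite{PVM} determined which sets of types occur. We need one type that works for all $g$, and in general there is none. In $\mathrm{PSp}_4(\mathbb C)$, a transvection moves no Lagrangian plane to an opposite one, while the involution attached to an orthogonal decomposition $\mathbb C^4=\mathbb C^2\oplus\mathbb C^2$ moves no line to an opposite one. Such pairs are the source of the mixed identities of algebraic groups studied by Tomanov \cite{Tom} and Gordeev \cite{Gor}. We show that a common type can only fail to exist because of a mixed identity.

Let $H$ be an adjoint simple group over an algebraically closed field, viewed as a subgroup of $\Aut(H)$. Call $g,h\in\Aut(H)\smallsetminus\{1\}$ a {\it free pair} if the natural map $\langle g\rangle*\langle yhy^{-1}\rangle\to\Aut(H)$ is injective for some $y\in H$.

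\begin{theorem}\label{thm:opp}
Let $\Lambda\leq\Aut(H)$ be a subgroup in which any two nontrivial elements form a free pair. There is a proper parabolic subgroup $P<H$ such that every $g\in\Lambda\smallsetminus\{1\}$ maps some conjugate of $P$ to a parabolic subgroup opposite to that conjugate.
\end{theorem}

We prove this in Section \ref{sec:opp}. In Section \ref{sec:mixed} we combine it with a quantitative form of the ping-pong argument of Tits \cite{Tits}. Expansion and spectral gaps are not used.

\section{Simultaneous opposition}\label{sec:opp}

\subsection{The dense Bruhat cell}

Let $H$ be an adjoint semisimple group over an algebraically closed field $\Omega$. Fix a Borel subgroup $B=TU$, with roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. Fix Chevalley root vectors $e_\beta$ and the corresponding root subgroups $U_\beta=\{u_\beta(t)\}$, and put $H_\beta=\langle U_\beta,U_{-\beta}\rangle$. For $J\subseteq\Delta$, let $w_J$ be the longest element of $W_J$. Put $w_0=w_\Delta$ and $\iota=-w_0$.

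We have $\Aut(H)=H\rtimes D$, where $D$ is the group of diagram automorphisms. This group is the disjoint union of the cells $B\tau B$ with $\tau\in W\rtimes D$. The dimension of $B\tau B$ is $\dim B+l(\tau)$, where $l(\tau)$ counts the roots $\beta>0$ with $\tau\beta<0$.

Let $g\in H\sigma$ with $\sigma\in D$, and let $C_g$ be the set of $H$-conjugates of $g$. It is irreducible, so there is a unique $\tau\in W\sigma$ for which $C_g\cap B\tau B$ is open and dense in $C_g$. All other cells meeting $C_g$ have smaller dimension. Define
\[
J(g)=\{\alpha\in\Delta:\tau\alpha>0\},\qquad S(g)=\Delta\smallsetminus J(g).
\]
From the definition,
\begin{equation}\label{eq:equiv}
S(kgk^{-1})=\sigma'S(g)\qquad(\sigma'\in D,\ k\in H\sigma').
\end{equation}
Call $y\in C_g$ {\it standard} if $y=nu$, where $u\in U$ and $n$ normalizes $T$ and represents $\tau$. Every element of $C_g\cap B\tau B$ is $U$-conjugate to a standard one.

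\begin{lemma}\label{lem:standard}
If $\alpha\in J(g)$, then $\tau\alpha=\alpha$ and every standard $y\in C_g$ centralizes $H_\alpha$.
\end{lemma}

\begin{proof}
Write $y=nu$ and $\mathfrak b=\Lie B$. The tangent space of the smooth variety $y^{-1}ByB$ at $1$ contains $\Ad(y^{-1})\mathfrak b+\mathfrak b$, and the two spaces have the same dimension. The map $h\mapsto y^{-1}hyh^{-1}$ sends a neighborhood of $1\in H$ into this variety. Differentiating and applying $\Ad(u)$, we get
\[
\Ad(n^{-1})Y-\Ad(u)Y\in\Ad(n^{-1})\mathfrak b+\mathfrak b\qquad(Y\in\Lie H).
\]
Let $\xi(Y)$ be the $e_{-\alpha}$-coordinate of $Y$. Since $\alpha>0$ and $\tau\alpha>0$, the functional $\xi$ vanishes on the right-hand side. Take $Y=e_{-\alpha}$. As $\xi(\Ad(u)e_{-\alpha})=1$, we find that $\tau\alpha=\alpha$ and that $n$ fixes $e_{-\alpha}$. Hence $n$ centralizes $H_\alpha$, and
\begin{equation}\label{eq:xi}
\xi\circ\Ad(u)=\xi.
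\end{equation}

Let $U'$ be the product of the $U_\beta$ with $0<\beta\neq\alpha$. It is normalized by $H_\alpha$. Write $u=u_\alpha(t)u'$ with $u'\in U'$, and let $s\in H_\alpha$ represent the reflection $s_\alpha$. If $t\neq0$, then $sys^{-1}\in B\tau s_\alpha B$, which is impossible because $l(\tau s_\alpha)>l(\tau)$. So $u\in U'$, and all $H_\alpha$-conjugates of $y$ are standard.

Now write $u=\prod_{\beta\in\Psi}u_\beta(t_\beta)$ in some order, with all $t_\beta\neq0$. We claim that $\Psi\perp\alpha$. Otherwise some $\beta\in\Psi$ that spans an extremal ray of the cone generated by $\Psi$ is not orthogonal to $\alpha$. After conjugating $y$ by $s$ if necessary, $(\alpha,\beta)<0$. Let $q\geq1$ be maximal such that $\beta'=-\alpha-q\beta$ is a root. By extremality, every expression of $q\beta$ as a sum of elements of $\Psi$ uses only $\beta$. Therefore
\[
\xi(\Ad(u)e_{\beta'})=\xi(\Ad(u_\beta(t_\beta))e_{\beta'})=\pm t_\beta^q\neq0.
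\]
Here we used Chevalley's formula $\Ad(u_\beta(t))e_{\beta'}=\sum_i\pm t^ie_{\beta'+i\beta}$, which holds in every characteristic when $\beta'\neq\pm\beta$ and $\beta'-\beta$ is not a root \cite[Chapter 4]{Car}. This contradicts \eqref{eq:xi} and proves the claim.

Thus every standard element centralizes the torus $\alpha^\vee(\Omega^\times)$. Applying this to the $H_\alpha$-conjugates of $y$, we see that $y$ centralizes all maximal tori of $H_\alpha$. These generate $H_\alpha$.
\end{proof}

The first two parts of the next corollary are known in other language; see \cite{CLT,PVM}.

\begin{cor}\label{cor:cell}
Put $J=J(g)$ and $\pi=\iota\sigma$.
\begin{enumerate}
\item\label{c:1} We have $\tau=w_0\sigma w_J$, and $\pi=-w_J$ on $J$. The set $J$ is stable under $\sigma$ and $\iota$. If $g\neq1$, then $J\neq\Delta$.
\item\label{c:2} If $J\subseteq\Theta\subseteq\Delta$ and $\pi\Theta=\Theta$, then $-w_\Theta J=J$.
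\item\label{c:3} If a nonzero regular function on $C_g$ is an eigenvector for conjugation by $B$, then its weight is orthogonal to $J$.
\item\label{c:4} Let $V$ be a representation of $H\langle\sigma\rangle$ that is irreducible under $H$, with highest weight $\lambda\perp J$. If $v\in V$ and $f\in V^*$ are highest weight vectors, then $f(yv)\neq0$ for every standard $y$.
\end{enumerate}
\end{cor}

\begin{proof}
(\ref{c:1}) The element $\tau w_J$ maps $J$ to $-J$. It maps $\alpha\in S(g)$ into $\tau\alpha+\mathbb ZJ$, where $\tau\alpha$ is negative and not in $\mathbb ZJ$. So it makes all simple roots negative, and $\tau w_J=w_0\sigma$. Since $\tau$ fixes $J$ pointwise, $\pi=-w_J$ on $J$. By \eqref{eq:equiv} with $k=g$ we have $\sigma J=J$, and then $\iota J=J$. If $J=\Delta$, a conjugate of $g$ centralizes $H$, so $g=1$.

(\ref{c:2}) Let $L\supseteq T$ be the Levi subgroup with simple roots $\Theta$. Write a standard element as $y=nu_1u_2$, with $u_1\in U\cap L$ and $u_2$ in the unipotent radical of $LB$. Since $\tau=-\pi w_J$ preserves the roots of $L$, the element $nu_1$ induces an automorphism $g_1$ of the adjoint group of $L$. Suppose that an $L$-conjugate of $nu_1$ lies in $(B\cap L)\tau'(B\cap L)$, where $\tau'\in\tau W_\Theta$. The corresponding conjugate of $y$ lies in $B\tau'B$, so $l(\tau')\leq l(\tau)$. Both $\tau$ and $\tau'$ make all positive roots outside $L$ negative, so the same inequality holds for their restrictions to the roots of $L$. Hence the restriction of $\tau$ gives the dense cell of $g_1$, and $J(g_1)=J$. Apply (\ref{c:1}) to $g_1$.

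(\ref{c:3}) Such a function is $U$-invariant, so it is nonzero at a standard element. That element is centralized by $\alpha^\vee(\Omega^\times)$ for all $\alpha\in J$.

(\ref{c:4}) We have $\sigma\lambda=\lambda$. So $yv=nv$ has weight $\tau\lambda=w_0\lambda$, the lowest weight of $V$.
\end{proof}

\subsection{Diagrams}

For the rest of this section $H$ is simple, and its nodes are numbered as in Bourbaki. The next lemma can be read off from the classification in \cite{PVM}. We give a direct proof.

\begin{lemma}\label{lem:diagrams}
There is $\alpha_0\in\Delta$ such that every $g\in\Aut(H)\smallsetminus\{1\}$ satisfies one of the following:
\begin{enumerate}
\item $\alpha_0\in S(g)$;
\item $S(g)$ is a single $\iota$-orbit;
\item $H$ has type $D_4$, $\alpha_0$ is the central node $2$, $\sigma$ has order $3$, and $J(g)=\{2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J(g)$ and $S=S(g)$. The set $S$ is nonempty and $\iota$-stable. Corollary \ref{cor:cell}(\ref{c:1}),(\ref{c:2}) gives two rules.
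\begin{itemize}
\item[(a)] Each component of $J$ is $\pi$-stable, and $\pi$ acts nontrivially on each component of type $A_j$ with $j\geq2$.
\item[(b)] If $\pi$ fixes $\alpha\in S$, then the component of $\alpha$ in $J\cup\{\alpha\}$ is not of type $A_2$.
\end{itemize}
In rank at most $2$, any $\alpha_0$ will do. In the classical types of rank $m\geq3$ and in $E_6$, take $\alpha_0=2$. Assume that $2\in J$, and let $Q$ be its component in $J$.

{\it Type $A_m$ with $\pi\neq1$.} By (a), $Q\supseteq\{2,\dots,m-1\}$. So $S=\{1,m\}$.

{\it Type $A_m$ with $\pi=1$, types $B_m$ and $C_m$, and type $D_m$ with $m\geq5$.} Rule (b), at node $1$, excludes $Q=\{2\}$. By (a), $Q$ is then not of type $A$. So it contains $2,\dots,m$, and $S=\{1\}$.

{\it Type $D_4$.} Rule (a) excludes $|J|=2$. If $|J|=3$, then $S$ is a singleton. If $J=\{2\}$, then by (b) the automorphism $\pi=\sigma$ fixes no end node, so it has order $3$.

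{\it Type $E_6$.} If $4\in J$, then $Q\neq\{2,4\}$ by (a). So $Q\supseteq\{2,3,4,5\}$ and $S=\{1,6\}$. If $4\in S$, then (b) and $\iota$-stability give $3,5\in J$. These nodes lie in different components, so $\pi=1$ by (a). Then $1\in S$ by (a), and (b) fails at node $1$.

{\it Type $F_4$.} Take $\alpha_0=1$ and assume that $1\in J$. If $2\in J$, then $3\in J$ by (a), and $S=\{4\}$. If $2\in S$, then $3\in J$ by (b) and $4\in S$ by (a), so (b) fails at node $4$.

{\it Types $E_7$ and $E_8$.} Here $\pi=1$. The nontrivial element $\tau\in W$ fixes $J$ pointwise, so it is a product of reflections that do the same. Hence some root is orthogonal to $J$. Let $\beta$ be such a root of maximal height. Suppose that $(\beta,\alpha)<0$ for some $\alpha\in S$, and put $\Theta=J\cup\{\alpha\}$. Then $w_\Theta\beta$ is higher than $\beta$, and it is orthogonal to $w_\Theta J=-J$, a contradiction. So $\beta$ is dominant, which makes it the highest root. Take for $\alpha_0$ the simple root not orthogonal to the highest root.
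\end{proof}

\subsection{Free pairs}

\begin{lemma}\label{lem:pairs}
If $g,h$ form a free pair, then $S(g)\cap S(h)\neq\emptyset$.
\end{lemma}

\begin{proof}
After conjugating $h$, we have $\langle g,h\rangle=\langle g\rangle*\langle h\rangle$. Suppose that $J(g)\cup J(h)=\Delta$. These sets do not change under extension of algebraically closed fields, so in characteristic $0$ we may assume $\Omega=\mathbb C$. Fix a faithful representation of $\Aut(H)$, the adjoint one if $\Omega=\mathbb C$. We first show:
\begin{itemize}
\item[($*$)] For every word $w$ in two letters, the characteristic polynomial of $w(y,z)$ is constant for $(y,z)\in C_g\times C_h$.
\end{itemize}
Let $\varphi(y,z)$ be a coefficient of this polynomial. Let $M$ be the span of the functions $\varphi(\cdot,z)$ on $C_g$, and $M'$ the span of the functions $\varphi(y,\cdot)$ on $C_h$. These are finite dimensional $H$-modules, and $\varphi\in M\otimes M'$ is an invariant tensor of full rank. So $M'\cong M^*$. If $\varphi$ is not constant, then $H$ acts nontrivially on $M$, and $M$ has a maximal weight $\lambda\neq0$. Then $\iota\lambda$ is a maximal weight of $M'$. Vectors of maximal weight are $B$-eigenvectors, so Corollary \ref{cor:cell}(\ref{c:1}),(\ref{c:3}) gives $\lambda\perp J(g)\cup J(h)=\Delta$. This contradiction proves ($*$).

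Every automorphism of $H$ preserves a Borel subgroup \cite[Theorem 7.2]{St}, so $C_g$ and $C_h$ both meet $BD$. Since $D$ embeds in $S_3$, the third derived subgroup of $BD$ lies in $U$. By ($*$), the third derived subgroup of $\langle g,h\rangle$ consists of unipotent matrices. By Kolchin's theorem, $\langle g,h\rangle$ is solvable. As it is a free product, $g$ and $h$ are involutions and $z=gh$ has infinite order.

Let $Z\leq H$ be the identity component of the Zariski closure of $\langle z\rangle$. Each $t\in Z$ commutes with $z$ and is inverted by $h$. By ($*$), the matrix $zt^2=g\cdot t^{-1}ht$ has the same eigenvalues as $z$. So $Z$ contains no nontrivial torus, and a power of $z$ is unipotent. In positive characteristic this contradicts the infinite order of $z$.

Over $\mathbb C$, write the Jordan decomposition as $z=s\exp Y_0$, with $s$ of finite order and $Y_0\neq0$. The group $\langle g,s\rangle$ is finite, and $Y_0$ lies in
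\[
\mathfrak q=\{Y\in\Lie H:\Ad(s)Y=Y,\ \Ad(g)Y=-Y\}.
\]
For $Y\in\mathfrak q$ we have $gs\exp Y=\exp(-Y/2)\,gs\exp(Y/2)$. So all these elements are conjugate to $gs\exp Y_0=h$. By ($*$), the eigenvalues of $s\exp Y$ do not depend on $Y\in\mathfrak q$. Hence every $Y\in\mathfrak q$ is nilpotent, and the Killing form vanishes on $\mathfrak q$. But $\mathfrak q$ is the isotypic component of a real character of the finite group $\langle g,s\rangle$, so the Killing form is nondegenerate on it. Thus $\mathfrak q=0$, a contradiction.
\end{proof}

\subsection{Trialities}

In type $D_4$, the sets $\{1,3,4\}$, $\{1,2\}$ and $\{2,3\}$ meet pairwise but have no common node. This case needs its own argument.

\begin{lemma}\label{lem:triality}
Let $H$ have type $D_4$ and let $\sigma\in D$ have order $3$. Suppose that $t\in H\sigma$ satisfies $t^3=1$ and $J(t)=\{2\}$, and that $1\neq h\in H$ satisfies $J(h)\supseteq\{3,4\}$. Then $t,h$ do not form a free pair.
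\end{lemma}

\begin{proof}
{\it Step 1: $t$ is conjugate to $\sigma$.} Let $\theta$ be the highest root. All roots are conjugate under $W$, so by Lemma \ref{lem:standard} we may assume that $t$ centralizes $H_\theta$. So does $\sigma$, which has order $3$ and acts on $e_{\pm\theta}$ by a sign. The centralizer of $H_\theta$ in $H$ is $M=H_{\alpha_1}H_{\alpha_3}H_{\alpha_4}$. Indeed, it lies in the centralizer $MT$ of $\theta^\vee$, so it equals $M\cdot\ker\theta$. Since $\theta$ is primitive in the root lattice, $\ker\theta$ is connected and equals $T\cap M$.

The group $M$ is a central quotient of $\SL_2^3$, whose factors $\sigma$ permutes cyclically. After conjugating by $M$, we have $t=(c,1,1)\sigma$. Then $(c,c,c)=t^3=1$ in $M$, so $c=\pm1$. As $c^3=c$, the element $t$ is $M$-conjugate to $(c,c,c)\sigma=\sigma$.

\smallskip
{\it Step 2: a large eigenspace.} Lift $h$ to $\tilde h\in\SO(V)$, where $\dim V=8$. The totally singular planes in $V$ form a homogeneous variety of dimension $9$. Their stabilizers are the maximal parabolic subgroups attached to node $2$. Let $\Pi_0$ be the $B$-stable plane. The group $H_{\alpha_3}H_{\alpha_4}$ lifts to $\SO(V_0)$ for a nondegenerate $4$-dimensional subspace $V_0\subseteq\Pi_0^\perp$. By Lemma \ref{lem:standard} and Schur's lemma, lifts of standard conjugates of $h$ are scalar on $V_0$. Hence, for a generic totally singular plane $\Pi$, some eigenspace $E$ of $\tilde h$ satisfies $\dim(E\cap\Pi^\perp)\geq4$.

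If $\dim E\geq4$, the totally singular planes meeting $E^\perp$ form a family of dimension at most $3+4<9$. For all other $\Pi$ we have $\dim(E\cap\Pi^\perp)=\dim E-2$. So $\tilde h$ has an eigenspace of dimension at least $6$.

\smallskip
{\it Step 3: every $6$-dimensional subspace of $V$ contains a totally singular plane whose stabilizer is $\sigma$-stable.} Let $Z$ be the orbit of $\Pi_0$ under the group $(H^\sigma)^\circ$ of type $G_2$. It is a projective variety of dimension $5$, and its points have $\sigma$-stable stabilizers in $H$. The weights on $V$ of the maximal torus $T_2=(T^\sigma)^\circ$ are $0$, twice, and the six short roots, which form a hexagon. There are six $T_2$-fixed points in $Z$, the Weyl translates of $\Pi_0$. They correspond to the sides of the hexagon.

Let $E_0$ be the sum of all weight spaces except those of two opposite vertices. The projective variety $\{\Pi\in Z:\Pi\subseteq E_0\}$ has exactly two $T_2$-fixed points. A torus acting linearly on a projective variety of dimension at least $2$ has at least three fixed points \cite[13.5]{Bor}, so this variety has dimension at most $1$. The variety of pairs $\Pi\subseteq E$, with $\Pi\in Z$ and $\dim E=6$, is irreducible and projective of dimension $5+8=13$. We have found a nonempty fiber of dimension at most $1$ for its projection to the Grassmannian of $6$-spaces, which has dimension $12$. So the projection is onto.

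\smallskip
{\it Step 4: a relation.} Let $h'\in C_h$. By Steps 2 and 3, a lift of $h'$ is scalar on a totally singular plane $\Pi$ whose stabilizer $P$ is $\sigma$-stable. The three factors of $P/\Rad P\cong\PGL_2^3$ are permuted cyclically by $\sigma$, and $h'$ is trivial in the factor $\PGL(\Pi)$. Therefore
\[
\bigl[[h',\sigma h'\sigma^{-1}],\sigma^2h'\sigma^{-2}\bigr]\in\Rad P.
\]
In $\langle\sigma\rangle*\langle h'\rangle$ this word is nontrivial, and there is no nontrivial solvable normal subgroup. So $\sigma$ and $h'$ do not generate their free product.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opp}}

We may assume $\Lambda\neq1$. We prove that
\begin{equation}\label{eq:I}
I:=\bigcap_{g\in\Lambda\smallsetminus\{1\}}S(g)\neq\emptyset.
\end{equation}
Suppose not. The sets $S(g)$ are $\iota$-stable, and they meet pairwise by Lemma \ref{lem:pairs}. So none of them is a single $\iota$-orbit. Some $t\in\Lambda\smallsetminus\{1\}$ has $\alpha_0\notin S(t)$. By Lemma \ref{lem:diagrams}, $H$ has type $D_4$, the image of $t$ in $D$ has order $3$, and $J(t)=\{2\}$.

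If $t^3\neq1$, then $2\in S(t^3)$ by Lemma \ref{lem:diagrams}, because $t^3\in H$. Let $v,f$ be highest weight vectors of the irreducible module of highest weight $\omega_2$ and of its dual. By Corollary \ref{cor:cell}(\ref{c:4}), the function $y\mapsto f(y^3v)$ on $C_t$ is nonzero. It is a $B$-eigenvector of weight $2\omega_2$, contrary to Corollary \ref{cor:cell}(\ref{c:3}). So $t^3=1$.

Some $h\in\Lambda\smallsetminus\{1\}$ has $4\in J(h)$. By Lemma \ref{lem:diagrams}, $2\in S(h)$. By rule (b), $J(h)$ contains a second end node, and after renumbering $J(h)\supseteq\{3,4\}$. By rule (a), $h$ fixes both nodes, so $h\in H$. This contradicts Lemma \ref{lem:triality} and proves \eqref{eq:I}.

The set $I$ is stable under $\iota$ and, by \eqref{eq:equiv}, under the image of $\Lambda$ in $D$. Let $P\supseteq B$ be the parabolic subgroup whose Levi factor has simple roots $\Delta\smallsetminus I$. For $g\in\Lambda\smallsetminus\{1\}$, the element $\tau=-\pi w_{J(g)}$ maps the set of roots of $P$ to its negative. So every standard conjugate of $g$ maps $P$ to an opposite parabolic subgroup. \qed

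\section{Mixed identities of linear groups}\label{sec:mixed}

\subsection{A transverse representation}

The next lemma, and the reduction to one simple factor that follows it, are adapted from \cite[\S3.1]{AG}.

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be MIF, and let $N_1,N_2\leq\Gamma$ be nontrivial subgroups normalized by a subgroup $\Gamma_1$ of finite index. Then $[N_1,N_2]\neq1$. In particular, $N_1$ is neither solvable nor finite.
\end{lemma}

\begin{proof}
Otherwise $[x^eg_1x^{-e},g_2]$ is a mixed identity, where $1\neq g_i\in N_i$ and $e=[\Gamma:\Gamma_1]!$. If $N_1$ were solvable, the last nontrivial term of its derived series would commute with itself. If $N_1$ were finite, its centralizer in $\Gamma_1$ would be nontrivial, since $\Gamma$ is infinite.
\end{proof}

Let $\Gamma\leq\GL(V)$, where $V$ is a vector space of dimension at least $2$ over an algebraically closed field $\Omega$. Let $G$ be the Zariski closure of $\Gamma$ and put $\Gamma^\circ=\Gamma\cap G^\circ$. Suppose that $G^\circ$ is semisimple and irreducible on $V$. Choose eigenvectors $v\in V$ and $f\in V^*$ of one Borel subgroup of $G^\circ$. We call $g\in\End(V)$ {\it transverse} if
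\[
f(h^{-1}ghv)\neq0\quad\text{for some }h\in G^\circ.
\]
This does not depend on the Borel subgroup, and $h$ can be taken in $\Gamma^\circ$. Since $f(v)=0$, scalars are not transverse.

\begin{prop}\label{prop:rep}
Every finitely generated linear MIF group $\Gamma$ has a faithful representation as above in which all nontrivial elements are transverse.
\end{prop}

\begin{proof}
Embed $\Gamma$ in $\GL_d(\Omega)$ with $\Omega$ uncountable, and let $\mathbf G$ be its Zariski closure. Let $H=H_1\times\dots\times H_m$ be the adjoint group of $\mathbf G^\circ/\Rad\mathbf G^\circ$, with simple factors $H_i$. By Lemma \ref{lem:normal}, the kernel of $\Gamma\to\Aut(H)$ meets $\mathbf G^\circ$ trivially, so it is finite, so it is trivial. We regard $\Gamma$ as a subgroup of $\Aut(H)$. Then $\Gamma_1=\Gamma\cap H$ has finite index $e$ in $\Gamma$ and is Zariski dense in $H$.

By Lemma \ref{lem:normal}, any two nontrivial normal subgroups of $\Gamma_1$ intersect nontrivially. So one of the projections $\Gamma_1\to H_i$, say the first, is injective. Let $\Lambda\geq\Gamma_1$ be the stabilizer of $H_1$ in $\Gamma$. The kernel of $\Lambda\to\Aut(H_1)$ is finite, hence trivial.

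Let $1\neq w\in\Lambda*\langle x\rangle$. The word $w(x^e)$ is nontrivial, so some element of $\Gamma_1$ violates $w$. Hence $w=1$ defines a proper closed subset of $H_1$. Countably many such subsets do not cover $H_1$. So any two nontrivial elements of $\Lambda\leq\Aut(H_1)$ form a free pair.

By \eqref{eq:I}, some simple root $\alpha$ of $H_1$ lies in $S(g|_{H_1})\subseteq S(g)$ for all $g\in\Lambda\smallsetminus\{1\}$. If $g\in\Gamma\smallsetminus\Lambda$, then the element $\tau$ attached to $g$ fixes no root of $H_1$, so $\alpha\in S(g)$ by Lemma \ref{lem:standard}. Thus the set $I'=\bigcap_{1\neq g\in\Gamma}S(g)$ is nonempty. By \eqref{eq:equiv}, it is stable under the image $D'$ of $\Gamma$ in $D$.

Let $\lambda$ be a positive multiple of $\sum_{\alpha\in I'}\omega_\alpha$ that lies in the root lattice, and let $V$ be the irreducible $H$-module of highest weight $\lambda$. Since $D'$ fixes $\lambda$, the action extends to $HD'$, with $D'$ fixing a highest weight vector. By Corollary \ref{cor:cell}(\ref{c:4}), every $g\in\Gamma\smallsetminus\{1\}$ is transverse. In particular, it acts nontrivially.
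\end{proof}

\subsection{Absolute values}

We need an absolute value that satisfies a Liouville inequality with a linear exponent. To get one when the entries are transcendental, we allow fields that are not local.

\begin{lemma}\label{lem:abs}
In Proposition \ref{prop:rep}, the field $\Omega$ can be chosen with an absolute value such that:
\begin{enumerate}
\item some element of $\Gamma$ has an eigenvalue of absolute value different from $1$;
\item for every polynomial $P$ on $\End(V)$ there is $C$ such that each $g\in\Gamma\smallsetminus\{1\}$ satisfies $P(g)=0$ or $|P(g)|\geq e^{-C\|g\|_X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0$ be the field generated by the traces of $\Gamma$. It is finitely generated over its prime field $k$. By Burnside's theorem, $\Gamma$ contains a basis $(b_i)$ of $\End(V)$, and each $g$ is determined by the numbers $\tr(gb_i)$. Since $\Gamma$ is infinite, so is its set of traces. Also, $\Gamma$ lies in the $K_0$-span of the $b_i$, which is a $K_0$-form of $\End(V)$. So $\Gamma$ has entries in $\overline{K_0}$ in a suitable basis. Transversality is unaffected by extension of algebraically closed fields, so we may take $\Omega=\overline{K_0}$.

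Suppose that $K_0$ is algebraic over $k$. It is infinite, so it is a number field. If all eigenvalues of elements of $\Gamma$ were roots of unity, then, as their degrees are bounded, there would be finitely many traces. By Kronecker's theorem, (1) therefore holds for some absolute value on $\Omega$. Let $K_1$ be a number field containing the entries of $X$ and the coefficients of $P$. We have $|P(g)|_\nu\leq e^{C\|g\|_X}$ at a fixed finite set of places $\nu$ of $K_1$, and $|P(g)|_\nu\leq1$ at all others. The product formula gives (2).

Otherwise, choose a transcendence basis $t_1,\dots,t_s$ of $K_0$ in which $t_1$ is a trace. On $A=k[t_1,\dots,t_s]$ put $|q|=e^{\deg q}$, and extend this nonarchimedean absolute value to $\Omega$. Then (1) holds because $|t_1|>1$. Choose $0\neq q\in A$ whose products with the entries of $X$ and the coefficients of $P$ are integral over $A$. Put $n=\|g\|_X$. For suitable constants, $z=q^{C_1n}P(g)$ is integral over $A$, lies in a fixed finite extension of $k(t_1,\dots,t_s)$, and has all its conjugates bounded by $e^{C_2n}$. If $z\neq0$, its norm is a nonzero element of $A$, so it has absolute value at least $1$. Hence $|z|\geq e^{-C_3n}$, and (2) follows.
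\end{proof}

\subsection{Proximal elements}\label{sec:prox}

In \S\S\ref{sec:prox}--\ref{sec:criterion} we assume only the following. The field $\Omega$ is algebraically closed and has an absolute value. The group $\Gamma\leq\GL(V)$ has a finite symmetric generating set $X$, and $G^\circ$ is semisimple and irreducible on $V$. Some element of $\Gamma$ has an eigenvalue of absolute value different from $1$.

Note that $|\det g|=1$ for $g\in\Gamma$, and that $\Gamma^\circ$ spans $\End(V)$. We give vector spaces the supremum norm in some basis, and linear maps the operator norm. All these norms are written $|\cdot|$. Finite sets in general position will be used much as in \cite{AMS}.

\begin{lemma}\label{lem:position}
Let $u:G^\circ\to E$ be a morphism whose image spans a vector space $E$ of dimension $\nu$. Every tuple $(e_1,\dots,e_{2\nu})$ in some nonempty Zariski open subset of $(G^\circ)^{2\nu}$ has the following property. There is $c>0$ such that each $\varphi\in E^*$ satisfies $|\varphi(u(e_i))|\geq c|\varphi|$ for more than half of the indices $i$.
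\end{lemma}

\begin{proof}
Require that any $\nu$ of the vectors $u(e_i)$ form a basis. For small $c$, the inequality then fails for at most $\nu-1$ indices.
\end{proof}

For $g\in\GL(V)$, let $r(g)$ be the number of eigenvalues of maximal absolute value, counted with multiplicity. Put
\[
r=\min_{g\in\Gamma}r(g)<\dim V.
\]
For $0\neq M\in\End(V)$ put $\kappa_s(M)=|{\wedge^{s+1}M}|/|M|^{s+1}$. This function is continuous and invariant under scaling.

\begin{lemma}\label{lem:rank}
If $g_m\in\Gamma$ and $\kappa_s(g_m)\to0$, then some $b\in\Gamma^\circ$ has $r(b)\leq s$. If also $\kappa_s(g_m^{-1})\to0$, then $b$ can be chosen with $r(b^{-1})\leq s$ as well.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:position} to the two maps $h\mapsto h^{\pm1}\in\End(V)$, with a common tuple in $\Gamma^\circ$. We get $c>0$ such that, for every $m$, one of the elements $b=e_ig_m$ satisfies both $|\tr b|\geq c|g_m|$ and $|\tr b^{-1}|\geq c|g_m^{-1}|$. If $r(b)>s$, then $|{\wedge^{s+1}b}|\geq(c|g_m|/\dim V)^{s+1}$, which is false for large $m$. The same argument applies to $b^{-1}$. Finally, replace $b$ by a positive power that lies in $\Gamma^\circ$.
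\end{proof}

For $a\in\GL(V)$, let $R_+$ and $R_-$ be the largest and smallest absolute values of its eigenvalues, and let $p_+$ and $p_-$ be the corresponding spectral projections. For $M\in\End(V)$,
\begin{equation}\label{eq:kappa}
1\leq\operatorname{rank}(p_+Mp_-)\leq s\quad\Longrightarrow\quad\kappa_s(a^mMa^{-m})\to0.
\end{equation}
Indeed, by the Jordan form, $a^mp_+Mp_-a^{-m}$ has norm $(R_+/R_-)^me^{o(m)}$, and its difference from $a^mMa^{-m}$ is exponentially smaller.

The group $\Gamma$ need not contain a proximal element of $\GL(V)$. The usual remedy is to pass to $\wedge^rV$. The next proposition shows that the minimality of $r$ preserves transversality in this step. Let $\Sigma$ be the closure of $\Omega\cdot\Gamma=\{tg:t\in\Omega,\ g\in\Gamma\}$ in the norm topology of $\End(V)$.

\begin{prop}\label{prop:prox}
There is $a\in\Gamma^\circ$ with $r(a)=r(a^{-1})=r$. For every such $a$ and every transverse $g\in\Sigma$, there is $h\in\Gamma^\circ$ such that $p_+h^{-1}ghp_-$ has rank $r$.
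\end{prop}

\begin{proof}
Start with any $a\in\Gamma$ with $r(a)=r$. Some $h\in\Gamma^\circ$ satisfies the two nonempty open conditions $p_+h^{\pm1}p_-\neq0$. The first claim follows from \eqref{eq:kappa} and Lemma \ref{lem:rank}, applied to $g_m=a^mha^{-m}$ with $s=r$.

For the second claim, put the semisimple part $a_s$ of $a$ in a maximal torus of $G^\circ$. Choose the positive roots $\alpha$ so that $|\alpha(a_s)|\leq1$. The highest weight vectors then satisfy $p_-v=v$ and $f\circ p_+=f$. By transversality, $p_+h^{-1}ghp_-\neq0$ for some $h\in\Gamma^\circ$. Let $s\leq r$ be its rank. By \eqref{eq:kappa}, $\kappa_s$ takes arbitrarily small values on $\Sigma\smallsetminus\{0\}$, and hence on $\Gamma$. Lemma \ref{lem:rank} gives $s\geq r$.
\end{proof}

Fix such an $a$, and write $\hat g=\wedge^rg$. The projections $\hat p_\pm=v_\pm\otimes f_\pm$ have rank one, and we normalize them by $|v_+|=|f_-|=1$. There are $\rho\in(0,1)$ and eigenvalues $\lambda_\pm$ of $\hat a$, with $|\lambda_+|>1>|\lambda_-|$, such that for $m\geq0$
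\begin{equation}\label{eq:powers}
\hat a^m=\lambda_+^m\bigl(\hat p_++O(\rho^m)\bigr),\qquad
\hat a^{-m}=\lambda_-^{-m}\bigl(\hat p_-+O(\rho^m)\bigr).
\end{equation}
Put $\mu=\lambda_+/\lambda_-$ and $N=v_+\otimes f_-$. Let $G^\circ$ act on $\End(\wedge^rV)$ by $h\cdot Y=\hat hY\hat h^{-1}$, and let $E$ be the span of $G^\circ\cdot N$. For $g\in\End(V)$ define $\varphi_g\in E^*$ by $\varphi_g(Y)=\tr(\hat gY)$. Thus
\[
\varphi_g(h\cdot N)=f_-(\hat h^{-1}\hat g\hat hv_+).
\]
Proposition \ref{prop:prox}, applied to $a^{-1}$, shows that every transverse $g\in\Sigma$ has $\hat g\neq0$ and
\begin{equation}\label{eq:delta}
\delta(g):=|\varphi_g|/|\hat g|>0.
\end{equation}
On the set where $\hat g\neq0$, the function $\delta$ is continuous and invariant under scaling.

\subsection{Avoiding hyperplanes}

\begin{lemma}\label{lem:escape}
There is $C$ with the following property. For every integer $s\geq1$ and every $\mathcal F\subseteq E^*$ with fewer than $2^s$ elements, there is $h\in\Gamma^\circ$ such that $\|h\|_X\leq Cs$ and
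\[
|\varphi(h\cdot N)|\geq e^{-Cs}|\varphi|\qquad(\varphi\in\mathcal F).
\]
\end{lemma}

\begin{proof}
Put $\psi(Y)=f_+(Yv_-)$, so that $\psi(N)=1$. By \eqref{eq:powers}, the operators $Y\mapsto\mu^{-q}a^q\cdot Y$ converge to $Y\mapsto\psi(Y)N$ as $q\to\infty$. Choose $e_i\in\Gamma^\circ$ as in Lemma \ref{lem:position} for the map $h\mapsto h\cdot N$, with the further open conditions $\psi(e_i\cdot N)\neq0$. Consider the cones
\[
\mathcal K_i=\{t(e_i\cdot N+Y):t\in\Omega^\times,\ Y\in E,\ |Y|\leq\epsilon\}.
\]
Say that an index $i$ is {\it good} for $\varphi\in E^*$ if $|\varphi(Y)|\geq c|\varphi||Y|$ for all $Y\in\mathcal K_i$. For small enough $\epsilon$ and $c$, more than half of the indices are good for any given $\varphi$, and all of them are good for $\psi$. By the latter fact, we can fix $q$ so large that $b_i=e_ia^q$ maps $N$ and every $\mathcal K_j$ into $\mathcal K_i$.

We choose indices $i_1,\dots,i_s$ in turn, deleting elements of $\mathcal F$ as we go. At step $j$, attach to each remaining $\varphi$ the functional
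\[
\varphi^{(j)}(Y)=\varphi(b_{i_1}\cdots b_{i_{j-1}}\cdot Y).
\]
By averaging, some index $i_j$ is good for $\varphi^{(j)}$ for at least half of the remaining $\varphi$. Delete those $\varphi$. After $s$ steps nothing remains.

Put $h=b_{i_1}\cdots b_{i_s}$, and let $A\geq1$ bound the norms of all $b_i^{-1}$ on $E$. Suppose that $\varphi$ was deleted at step $j$. The vector $Y=b_{i_j}\cdots b_{i_s}\cdot N$ lies in $\mathcal K_{i_j}$, so
\[
|\varphi(h\cdot N)|=|\varphi^{(j)}(Y)|\geq c|\varphi^{(j)}||Y|\geq cA^{-s}|N||\varphi|.\qedhere
\]
\end{proof}

\subsection{A criterion for freeness}\label{sec:criterion}

Fix $R\geq2$ such that $|\hat g|\leq R$ for all $g\in X$. Since $|\det\hat g|=1$ on $\Gamma$,
\begin{equation}\label{eq:R}
1\leq|\hat g|\leq R^{\|g\|_X}\qquad(g\in\Gamma).
\end{equation}

\begin{prop}\label{prop:criterion}
There is $C$ with the following property. Let $L\geq1$, and let $F\subseteq\Gamma$ satisfy $|F|\leq e^L$ and $\delta(g)\geq e^{-L}$ for all $g\in F$. Then there is $\gamma\in\Gamma$ with $\|\gamma\|_X\leq CL$ such that every product
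\[
z=\gamma^{n_1}g_1\gamma^{n_2}\cdots g_{k-1}\gamma^{n_k}\qquad(k\geq1,\ n_i\neq0,\ g_i\in F)
\]
satisfies $|\hat z|\geq R^{\,4Lk+\sum|n_i|}$.
\end{prop}

\begin{proof}
The constants below do not depend on $F$ or $L$. We take $\gamma=ha^mba^{-m}h^{-1}$, and choose $b$, $h$ and $m$ in this order.

By irreducibility and Zariski density, $\Gamma^\circ$ contains a transverse element. So by Proposition \ref{prop:prox}, the function $h_0\mapsto f_+(\hat h_0v_-)$ is nonzero on $G^\circ$. Also $f_+(v_+)=f_-(v_-)=1$. Hence there is $h_0\in\Gamma^\circ$ for which the four numbers $f_+(\hat h_0v_\pm)$ and $f_\pm(\hat h_0^{-1}v_-)$ are nonzero. Put $b=h_0a^qh_0^{-1}$ and $\beta_j=f_+(\hat b^jv_-)$. By \eqref{eq:powers}, we can fix $q$ and $c>0$ so that
\[
|\beta_j|\geq c|\hat b^j|\quad\text{and}\quad|\beta_j|\geq R^{|j|}\qquad(j\neq0).
\]
Since $\hat p_+\hat b^j\hat p_-=\beta_jN$, a second application of \eqref{eq:powers} gives
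\begin{equation}\label{eq:rankone}
\hat a^m\hat b^j\hat a^{-m}=\mu^m\beta_jN_{m,j},\qquad|N_{m,j}-N|\leq C_1\rho^m,
\end{equation}
for all $m\geq0$ and all $j\neq0$.

Apply Lemma \ref{lem:escape} to $\{\varphi_g:g\in F\}$ with $s=\lceil2L\rceil$. It gives $h$ with $\|h\|_X=O(L)$. Write $g'=\hat h^{-1}\hat g\hat h$. By \eqref{eq:R} and the hypothesis on $\delta$, there is $C_2>0$ such that
\begin{equation}\label{eq:eta}
|f_-(g'v_+)|\geq\eta|g'|\quad(g\in F),\qquad\text{where }\eta=e^{-C_2L}.
\end{equation}
Let $m$ be the least natural number with
\[
C_1\rho^m\leq\eta^2/8\qquad\text{and}\qquad|\mu|^m\eta/8\geq R^{\,4L+2\|h\|_X}.
\]
Then $m=O(L)$, so $\|\gamma\|_X=O(L)$.

Let $\mathcal K$ be the set of nonzero $y\in\wedge^rV$ with $|f_-(y)|\geq\eta|y|/4$. It is nonempty. For $y\in\mathcal K$ and $j\neq0$, \eqref{eq:rankone} gives
\[
N_{m,j}\,y=f_-(y)(v_++y'),\qquad|y'|\leq\eta/2.
\]
In particular, $|N_{m,j}\,y|\geq|f_-(y)|/2$. For $g\in F$, \eqref{eq:eta} shows that $\tilde y=g'N_{m,j}\,y$ satisfies
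\[
|f_-(\tilde y)|\geq\tfrac\eta2|g'||f_-(y)|,\qquad|\tilde y|\leq2|g'||f_-(y)|.
\]
So $\tilde y\in\mathcal K$, and $|f_-(\tilde y)|\geq\frac\eta2|f_-(y)|$ by \eqref{eq:R}. By induction,
\[
|N_{m,n_1}g_1'N_{m,n_2}\cdots g_{k-1}'N_{m,n_k}|\geq\tfrac12\left(\tfrac\eta2\right)^{k-1}\tfrac\eta4\geq\left(\tfrac\eta8\right)^k.
\]
The operator $\hat h^{-1}\hat z\hat h$ is this product multiplied by $\mu^{mk}\beta_{n_1}\cdots\beta_{n_k}$. Therefore
\[
|\hat z|\geq R^{-2\|h\|_X}\bigl(|\mu|^m\eta/8\bigr)^kR^{\sum|n_i|}\geq R^{\,4Lk+\sum|n_i|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take the representation of Proposition \ref{prop:rep} and the absolute value of Lemma \ref{lem:abs}. They satisfy the assumptions of \S\ref{sec:prox}. Let $F$ be the set of nontrivial elements of length at most $n$.

Fix a basis $(Y_i)$ of $E$. By \eqref{eq:delta}, at each $g\in F$ one of the finitely many polynomials $g\mapsto\tr(\hat gY_i)$ is nonzero. By Lemma \ref{lem:abs}(2) and \eqref{eq:R}, there is $C_0\geq1$, independent of $n$, such that $\delta(g)\geq e^{-C_0n}$ on $F$. Enlarge $C_0$ so that also $|F|\leq e^{C_0n}$. Proposition \ref{prop:criterion}, with $L=C_0n$, gives an element $\gamma$ of length $O(n)$.

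Let $w$ be as in \eqref{eq:word}, with coefficients in $F$. If $k=0$, then $\|w(\gamma)\|_X=\|w\|$. If $k\geq1$, then $w(\gamma)=g_0zg_k$ with $z$ as in Proposition \ref{prop:criterion}. By \eqref{eq:R},
\[
\|w(\gamma)\|_X\geq\|z\|_X-2n\geq(4k-2)n+\sum|n_i|\geq(k+1)n+\sum|n_i|\geq\|w\|.
\]
This proves the theorem. Corollary \ref{cor:free} follows, since every finite set, and in particular $\bigcup A_i$, lies in a ball. Its converse implication is immediate from the definitions. \qed

\subsection{Proof of Theorem \ref{thm:discrete}}

Let $\Omega=\overline K$ and $V=\Omega^d$. Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\SL(V)$, generated by the finite preimage of $X\cup\{1\}$. It is Zariski dense in $\SL(V)$. It is unbounded, because $\Gamma$ is infinite and discrete. Since it spans $\End(V)$, its traces are unbounded too. So the assumptions of \S\ref{sec:prox} hold for $\widetilde\Gamma$.

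In this representation every nonscalar matrix $g$ is transverse. Indeed, if $f(gv)=0$ whenever $f(v)=0$, then every vector is an eigenvector of $g$.

Let $\mathcal S$ be the closure of $\Gamma\smallsetminus\{1\}$ in the compact space $\mathbb P(\End(K^d))$. By discreteness, $\mathcal S$ does not contain the class of the identity. So each point of $\mathcal S$ is represented by a transverse element of $\Sigma$. By \eqref{eq:delta}, $\delta$ is a positive continuous function on $\mathcal S$. It is therefore bounded below by a positive constant.

Given a finite $F\subseteq\Gamma$, we can now apply Proposition \ref{prop:criterion} to a set of lifts of $F\smallsetminus\{1\}$, with $L=C_0\log(2+|F|)$ and $C_0$ independent of $F$. Let $\gamma\in\Gamma$ be the image of the resulting element. Then $\|\gamma\|_X=O(L)$.

Let $w\neq1$ have coefficients in $F$. After conjugating $w$ by a large power of $x$, we may assume that it begins and ends with nonzero powers of $x$. Then $w(\gamma)$ has a lift $z\in\SL(V)$ with $|\hat z|>1$. Scalar matrices in $\SL(V)$ have $|\hat z|=1$, so $w(\gamma)\neq1$. \qed

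\end{document}
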